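\documentclass[a4paper, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\setitemize{noitemsep,topsep=0pt}
\setenumerate{label=(\alph*), noitemsep,topsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

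\title{On a conjecture of Mazur and Rubin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11G05, 11L40}
\keywords{elliptic curves, modular symbols, residual equidistribution, noncongruence subgroups, spectral gap, character sums}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\QQ$, and let $m$ be an integer such that $E[\ell]$ is absolutely irreducible for each prime $\ell\mid m$. Mazur and Rubin predicted that the modular symbols of $E$ at the fractions of a given denominator become equidistributed modulo $m$ as the denominator grows. We prove that, for \emph{every} positive integer $c$, equidistribution holds with a power saving at all but $O\big(\frac{c}{\varphi(c)}X^{1-\delta}\big)$ of the individual denominators $c,2c,\dots,Xc$. Neither $\delta>0$ nor the implied constant depends on $c$. In particular, for any prescribed accuracy, every prime power has a bounded multiple at which the symbols are equidistributed to that accuracy. We do not prove the conjecture for all denominators.
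\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the distribution of the modular symbols of an elliptic curve in residue classes when the denominator is held fixed. By Birch's formula, the symbols of denominator $q$ are the finite Fourier transform of the central values $L(E,\chi,1)$, suitably normalised, for the characters $\chi$ modulo $q$. Mazur and Rubin \cite{MR} studied their statistics in order to predict the growth of Mordell--Weil groups in abelian fields.

We fix the following notation.
\begin{itemize}
\item $\Gamma=\SL_2(\ZZ)$, $G=\SL_2(\RR)$, $T=\mat1101$, and $\varphi$ is Euler's function.
\item $E$ is an elliptic curve over $\QQ$ of conductor $N$, and $f=\sum a_ne^{2\pi inz}$ is its newform.
\item $I(x)=2\pi i\int_{i\infty}^x f(z)\,dz$ for $x\in\PP^1(\QQ)$, and $\Lambda=\{I(\gamma\infty):\gamma\in\Gamma_0(N)\}$ is the period lattice.
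\item $m\ge2$ is an integer such that $E[\ell]$ is absolutely irreducible for all primes $\ell\mid m$.
\item $\Phi(x)$ is the class of $I(x)$ in $\Lambda/m\Lambda\simeq(\ZZ/m\ZZ)^2$. It is well defined by Proposition \ref{prop:symbols}. The usual plus and minus symbols modulo $m$ are its images under two surjections onto $\ZZ/m\ZZ$.
\item The \emph{discrepancy} at the denominator $q$ is
\[
\disc(q)=\sum_{t\in\Lambda/m\Lambda}\left|\frac{\#\{a\in(\ZZ/q\ZZ)^\times:\Phi(a/q)=t\}}{\varphi(q)}-\frac1{m^2}\right|.
\]
\end{itemize}

The conjecture of Mazur and Rubin on residual distribution, for which we refer to the accounts in \cite{CN} and \cite{LS}, concerns the plus and minus symbols modulo a prime. We state it jointly for both symbols and for our modulus $m$.

\begin{conjecture}\label{conj:MR}
We have $\disc(q)\to0$ as $q\to\infty$.
\end{conjecture}

The closest results known to us average over the denominator. Lee and Sun \cite{LS}, using the dynamics of continued fractions, and Constantinescu and Nordentoft \cite{CN}, using Eisenstein series, proved that modular symbols are equidistributed modulo a prime when all denominators up to a bound are pooled, subject to fixed congruence conditions. These are residual counterparts of the Gaussian law of Petridis and Risager \cite{PR}. The paper \cite{CN} also treats single denominators in some cases coming from Eisenstein congruences, which our hypothesis on $m$ excludes.

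Our result measures the discrepancy at each denominator separately, and it applies to sets of denominators as short as a bounded number of multiples of one given integer.

\begin{maintheorem}
There are constants $\delta>0$ and $C>0$, depending only on $E$ and $m$, such that for all positive integers $c$ and $X$,
\[
\frac1X\sum_{k\le X}\disc(kc)\le C\,\frac{c}{\varphi(c)}\,X^{-\delta}.
\]
\end{maintheorem}

No relation between $c$ and $X$ is required. Since $c/\varphi(c)$ is at most $2$ for prime powers and is $O(\log\log 16c)$ in general, we obtain the following at once.

\begin{corollary}\label{cor:main}
Let $\varepsilon>0$.
\begin{enumerate}
\item For every $c$, the number of $k\le X$ with $\disc(kc)>X^{-\delta/2}$ is at most $C\frac{c}{\varphi(c)}X^{1-\delta/2}$.
\item There is $k_0=k_0(E,m,\varepsilon)$ such that every prime power $c$ satisfies $\disc(kc)<\varepsilon$ for some $k\le k_0$.
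\item Every positive integer $c$ satisfies $\disc(kc)<\varepsilon$ for some $k\ll_{E,m,\varepsilon}(\log\log16c)^{1/\delta}$.
\end{enumerate}
\end{corollary}

\begin{remark}
This falls short of Conjecture \ref{conj:MR}, because we cannot take $k=1$. On the other hand, (b) and (c) do not follow from a bound for the number of exceptional denominators, even one with a power saving. Such a bound would allow, for example, every integer $k\cdot2^n$ with $k\le n$ to be exceptional.
\end{remark}

The Main Theorem is a case of a statement about noncongruence subgroups. Let $\Delta$ be a normal subgroup of finite index in $\Gamma$ containing $-1$. Call a $\Delta$-invariant function $F:\PP^1(\QQ)\to\CC$ \emph{purely noncongruence} if, for every $M\ge1$ and every $x$, the mean of $F(\gamma x)$ over $\gamma\in(\Delta\cap\Gamma(M))\backslash\Gamma(M)$ is zero. The mean over any subgroup of $\Gamma$ containing some $\Gamma(M)$ then vanishes too, as one sees by splitting the subgroup into cosets. If $F(x+1)=F(x)$, put
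\[
K_F(q)=\sum_{a\in(\ZZ/q\ZZ)^\times}F(a/q).
\]

\begin{theorem}\label{th:general}
There is $\delta_0>0$, depending only on $\Delta$, with the following property. If $F$ is purely noncongruence, $F(x+1)=F(x)$ and $|F|\le1$, then for all $c\ge1$ and $X\ge1$,
\[
\sum_{k\le X}|K_F(kc)|^2\ll_\Delta c^2X^{3-\delta_0}.
\]
\end{theorem}

The proof has two parts. In the first (\S\ref{sec:prelim1}--\S\ref{sec:hecke}) we write $K_F(kc)$ as a sum of matrix coefficients of $\Gamma$ acting on the integer matrices of determinant $c$. The stabilisers in this action have index growing with $c$, but each is conjugate in $G$ to a group containing some $\Delta\cap\Gamma(M)$. They therefore share a spectral gap. This gives cancellation in $\sum_kK_F(kc)$ over arithmetic progressions, uniformly in $c$. The passage from a spectral gap to a count follows Duke, Rudnick and Sarnak \cite{DRS} and Gorodnik and Nevo \cite{GN}.

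In the second part (\S\ref{sec:prelim2}--\S\ref{sec:end}) we deduce a mean square bound from cancellation in progressions. The argument is valid for every unitary representation, so it loses no uniformity. The idea of reaching individual denominators by factoring matrices into a bilinear form comes from the work of Bourgain and Kontorovich \cite{BK} on Zaremba's conjecture. Here the form has coefficients in a Hilbert space, and we estimate it with multiplicative characters rather than by the circle method.

\part{Sums over arithmetic progressions}

\section{Preliminaries for Part 1}\label{sec:prelim1}

\subsection{Modular symbols modulo $m$}

We have $I(\gamma x)=I(x)+I(\gamma\infty)$ for $\gamma\in\Gamma_0(N)$. In particular $I(x+1)=I(x)$, and $\gamma\mapsto I(\gamma\infty)$ is a homomorphism. For $N\mid M$, let $\Lambda_M\subset\Lambda$ be the image of $\Gamma(M)$. The next proposition is proved by Manin's method \cite{Ma}.

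\begin{proposition}\label{prop:symbols}
Let $\ell\mid m$ be a prime and let $N\mid M$. Then $I(x)\in\Lambda_M\otimes\ZZ_{(\ell)}$ for all $x\in\PP^1(\QQ)$. Consequently $\Phi$ is well defined, and $\gamma\mapsto\Phi(\gamma\infty)$ maps $\Gamma(M)$ onto $\Lambda/m\Lambda$.
\end{proposition}

\begin{proof}
We first find a prime $p\equiv1\pmod{M\ell}$ with $a_p\not\equiv p+1\pmod\ell$. If there were none, then by Chebotarev's theorem every element of the absolute Galois group of $\QQ(\zeta_{M\ell})$ would act on $E[\ell]$ with trace $2$ and determinant $1$. Its image would be a normal $\ell$-subgroup of the full Galois image, hence trivial by irreducibility. The full image would then be abelian, contradicting absolute irreducibility.

The Hecke relation for $p$ reads $\sum_gI(gx)=a_pI(x)$, where $g$ runs over $\mat p001$ and $\mat1{Mb}0p$ with $0\le b<p$. Each $g$ is congruent to the identity modulo $M$. If $v$ is a primitive column vector representing $x$, then $gv$ equals $v'$ or $pv'$ with $v'$ primitive, and in both cases $v'\equiv v\pmod M$. Thus $gx\in\Gamma(M)x$, and so $I(gx)-I(x)\in\Lambda_M$. Summing over $g$ gives $(a_p-p-1)I(x)\in\Lambda_M$, which is the first assertion. It implies $\Lambda_M\otimes\ZZ_{(\ell)}=\Lambda\otimes\ZZ_{(\ell)}$, and the rest follows.
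\end{proof}

\subsection{A uniform spectral gap}

For the rest of Part 1 we fix $\Delta$ as in the introduction, and implied constants depend only on $\Delta$. Put $\Delta_M=\Delta\cap\Gamma(3)\cap\Gamma(M)$; these groups are torsion free. We use two known theorems.

\begin{theorem}[\cite{BV}, Theorem 1]\label{th:BV}
Let $S\subset\SL_2(\ZZ)$ be a finite symmetric set generating a Zariski dense subgroup. The Cayley graphs of the reductions of this subgroup modulo $M$, with respect to $S$, form a family of expanders as $M$ runs over all positive integers.
\end{theorem}

\begin{theorem}[Burger; see the appendix to \cite{EHK}]\label{th:Burger}
Let $Y$ be a connected hyperbolic surface of finite area, and fix a finite symmetric generating set of $\pi_1(Y)$. If the Schreier graphs of a family of connected finite covers of $Y$ are expanders, then the spectral gaps of the Laplacians of these covers are bounded below by a positive constant.
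\end{theorem}

For a lattice $H\subset G$, let $\Pi_H$ be the representation of $G$ by right translation on the functions of mean zero in $L^2(H\backslash G)$. For $B\subset G$ write $\Pi_H(B)=\int_B\Pi_H(g)\,dg$.

\begin{proposition}\label{prop:gap}
There is $\kappa_0>0$ with the following property. Suppose that $gHg^{-1}\supset\Delta_M$ for some $g\in\GL_2^+(\RR)$ and some $M$. Then $\|\Pi_H(B)\|\ll\vol(B)^{1-\kappa_0}$ for every measurable $B$ of finite positive volume.
\end{proposition}

\begin{proof}
Rescale $g$ so that it lies in $G$. Left translation by $g$ and pull-back identify $\Pi_H$ with a subrepresentation of $\Pi_{\Delta_M}$. It therefore suffices to treat $\Pi=\bigoplus_M\Pi_{\Delta_M}$.

By Theorems \ref{th:BV} and \ref{th:Burger}, the complementary series occurring in $\Pi$ stay away from the trivial representation. Hence some even tensor power $\Pi^{\otimes2n}$ is tempered \cite{CHH}. We now use Nevo's transfer argument \cite{Ne}. Let $\beta=1_B/\vol(B)$, and let $v,v'$ be real unit vectors. Jensen's inequality gives
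\[
\langle\Pi(\beta)v,v'\rangle^{2n}\le\int_G\beta(y)\langle\Pi(y)v,v'\rangle^{2n}\,dy\le\|\Pi^{\otimes2n}(\beta)\|.
\]
The last norm is at most that of convolution by $\beta$ on $L^2(G)$. By the Kunze--Stein inequality \cite{KS}, this is $\ll\|\beta\|_{3/2}=\vol(B)^{-1/3}$. Since $\Pi(\beta)$ is a real operator, we may take $\kappa_0=1/(6n)$.
\end{proof}

\section{Matrix coefficients of permutation representations}\label{sec:count}

For $Y\ge1$ let
\[
B_Y=\{y\in G:\ Y/2<y_{21}\le Y,\quad0\le y_{11}<y_{21},\quad0\le y_{22}<y_{21}\}.
\]
Its elements have entries $O(Y)$, and $\vol(B_Y)\asymp Y^2$. Taking the first column is a bijection from $\Gamma\cap B_Y$ to the set of coprime pairs $(b,k)$ with $0\le b<k$ and $Y/2<k\le Y$.

If $\Gamma$ acts on the right on a finite set $\Omega$, we write $(\pi(\gamma)\zeta)(x)=\zeta(x\gamma)$ for $\zeta\in\ell^2(\Omega)$. Put $\kappa=\min(\kappa_0/2,\,1/10)$.

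\begin{proposition}\label{prop:count}
Suppose that the stabiliser of every point of $\Omega$ satisfies the hypothesis of Proposition \ref{prop:gap}. Let $\zeta,\xi\in\ell^2(\Omega)$, and suppose that $\zeta$ has sum zero on every orbit. Then
\[
\sum_{\gamma\in\Gamma\cap B_Y}\langle\pi(\gamma)\zeta,\xi\rangle\ll Y^{2-\kappa}\|\zeta\|\|\xi\|.
\]
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality over the orbits, we may assume that $\Omega=H\backslash\Gamma$. Let $O\subset G$ be the $\varepsilon$-neighbourhood of the identity, with $\varepsilon$ so small that the sets $xO$, $x\in\Gamma$, are disjoint. We have $\vol(O)\asymp\varepsilon^3$. Define $\tilde\zeta$ on $H\backslash G$ by $\tilde\zeta(Hxy)=\zeta(Hx)$ for $x\in\Gamma$ and $y\in O$, and by zero elsewhere. Define $\tilde\xi$ in the same way. Then $\tilde\zeta$ has mean zero and $\|\tilde\zeta\|^2=\vol(O)\|\zeta\|^2$. Unfolding gives
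\[
\frac{\langle\Pi_H(B_Y)\tilde\zeta,\tilde\xi\rangle}{\vol(O)^2}=\sum_{\gamma\in\Gamma}p(\gamma)\langle\pi(\gamma)\zeta,\xi\rangle,
\]
where $p(\gamma)\in[0,1]$ is the proportion of pairs $(y,y')\in O^2$ with $y^{-1}\gamma y'\in B_Y$. By Proposition \ref{prop:gap}, the left side is $O(\varepsilon^{-3}Y^{2-2\kappa_0}\|\zeta\|\|\xi\|)$.

Suppose that $p(\gamma)\ne1_{B_Y}(\gamma)$. If $\varepsilon$ is small enough, then $\gamma$ has entries $O(Y)$, we have $\gamma_{21}\ge Y/4$, and one of
\[
\gamma_{21}-Y/2,\quad\gamma_{21}-Y,\quad\gamma_{11},\quad\gamma_{21}-\gamma_{11},\quad\gamma_{22},\quad\gamma_{21}-\gamma_{22}
\]
is $O(\varepsilon Y)$. Such a matrix is determined up to $O(1)$ possibilities by its first column, and also by its second row. So there are $O(\varepsilon Y^2+Y)$ of them, and the sum in the statement is
\[
\ll\big(\varepsilon^{-3}Y^{2-2\kappa_0}+\varepsilon Y^2+Y\big)\|\zeta\|\|\xi\|.
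\]
Take $\varepsilon$ to be a small constant times $Y^{-\kappa_0/2}$.
\end{proof}

\section{Matrices of determinant $c$}\label{sec:hecke}

Let $\pi$ be any unitary representation of $\Gamma$, and let $\zeta,\xi$ be vectors fixed by $T$. For a primitive column vector $v\in\ZZ^2$, put $\zeta_v=\pi(\gamma)\zeta$, where $\gamma\in\Gamma$ has first column $v$. This does not depend on $\gamma$, and $\pi(\gamma')\zeta_v=\zeta_{\gamma'v}$ for $\gamma'\in\Gamma$. Define
\begin{equation}\label{eq:S}
S(k)=\sum_{\substack{0\le b<k\\(b,k)=1}}\langle\zeta_{(b,k)},\xi\rangle.
\end{equation}

We now realise $K_F(kc)$ in this form, for $F$ as in Theorem \ref{th:general}. Let $\mathcal M_c$ be the set of integer $2\times2$ matrices of determinant $c$. The group $\Gamma$ acts on the right on the finite set $\Omega_c=\Delta\backslash\mathcal M_c$. For $v\in\ZZ^2$, put $F^\flat(v)=F(v_1/v_2)$ if $v$ is primitive, and $F^\flat(v)=0$ otherwise. Let $e_1$ be the first basis vector, let $g_a=\mat1a0c$, and let $w$ be the least positive integer with $T^w\in\Delta$. The cosets $\Delta g_a$ for $a$ modulo $cw$ are distinct. Define $\zeta,\xi\in\ell^2(\Omega_c)$ by
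\[
\zeta(\Delta g)=F^\flat(ge_1),\qquad\xi=\frac1w\sum_{a\bmod cw}1_{\Delta g_a}.
\]

\begin{lemma}\label{lem:realise}
The vectors $\zeta$ and $\xi$ are fixed by $T$. We have $\|\zeta\|^2\le c\,[\Gamma:\Delta]$, $\|\xi\|^2\le c$, and $S(k)=K_F(kc)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The invariance follows from $Te_1=e_1$ and $g_aT=g_{a+1}$. A matrix in $\mathcal M_c$ with primitive first column is uniquely of the form $\gamma g_a$ with $\gamma\in\Gamma$ and $0\le a<c$. This gives the bound for $\zeta$, and the bound for $\xi$ is clear. Finally $\zeta_v(\Delta g)=F^\flat(gv)$, so the periodicity of $F$ gives
\[
\langle\zeta_{(b,k)},\xi\rangle=\sum_{a\bmod c}F^\flat(b+ak,\,ck).
\]
As $a$ and $b$ vary, $b+ak$ runs once over the classes modulo $ck$ that are prime to $k$. Those which are not prime to $ck$ contribute zero.
\end{proof}

\begin{theorem}\label{th:progressions}
Let $h:\ZZ\to\CC$ have period $Q$, with $|h|\le1$. Then for all $c\ge1$ and $Y\ge1$,
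\[
\sum_{k\le Y}h(k)K_F(kc)\ll cQY^{2-\kappa}.
\]
\end{theorem}

\begin{proof}
Let $\Omega=\Omega_c\times(\ZZ/Q\ZZ)^2$, where $\Gamma$ acts on the second factor as on row vectors. Put
\[
\zeta'(x,(s_1,s_2))=\zeta(x)h(s_1),\qquad\xi'=\xi\otimes1_{(0,1)}.
\]
Then $\langle\pi(\gamma)\zeta',\xi'\rangle=h(\gamma_{21})\langle\pi(\gamma)\zeta,\xi\rangle$ and $\|\zeta'\|\|\xi'\|\ll cQ$. We check the hypotheses of Proposition \ref{prop:count}.

For $g\in\mathcal M_c$ the matrix $cg^{-1}$ is integral. Hence, for every $M$,
\begin{equation}\label{eq:conj}
\Gamma(c^2M)\subset g\Gamma(cM)g^{-1}\subset\Gamma(M),\qquad\Gamma(cM)\subset g\Gamma(M)g^{-1}.
\end{equation}
The stabiliser $H$ of a point $(\Delta g,s)$ contains $\Gamma(Q)\cap g^{-1}\Delta g$. So $gHg^{-1}$ contains $\Gamma(cQ)\cap\Delta$, and in particular $\Delta_{cQ}$.

Next let $\gamma\in\Gamma(cQ)$. It acts trivially on $(\ZZ/Q\ZZ)^2$, and $\zeta(\Delta g\gamma)=F^\flat\big((g\gamma g^{-1})ge_1\big)$. By \eqref{eq:conj}, $g\gamma g^{-1}$ runs over a subgroup of $\Gamma$ containing $\Gamma(c^2Q)$. This subgroup preserves primitivity, and $F$ is purely noncongruence. So the mean of $\pi(\gamma)\zeta'$ over $\Gamma(cQ)$ is zero. It follows that $\zeta'$ has sum zero on every $\Gamma$-orbit.

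Proposition \ref{prop:count} and Lemma \ref{lem:realise} now give the required bound for the range $Y/2<k\le Y$. Summing over dyadic ranges completes the proof.
\end{proof}

\part{Individual denominators}

\section{Preliminaries for Part 2}\label{sec:prelim2}

We need the following case of Burgess's estimate, which holds for every modulus.

\begin{theorem}[\cite{Bu}]\label{th:Burgess}
If $\chi$ is a nonprincipal Dirichlet character modulo $q$, then $\sum_{j\le X}\chi(j)\ll_\varepsilon X^{1/2}q^{3/16+\varepsilon}$.
\end{theorem}

We also use Bombieri's form of Bessel's inequality: for vectors $x,y_1,\dots,y_n$ in a Hilbert space,
\begin{equation}\label{eq:Bombieri}
\sum_i|\langle x,y_i\rangle|^2\le\|x\|^2\max_i\sum_j|\langle y_i,y_j\rangle|.
\end{equation}

Throughout Part 2 we fix $0<\kappa\le1/10$ and $C_0\ge1$. In \S\ref{sec:corr} and \S\ref{sec:bilinear}, implied constants depend only on these two numbers.

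\section{Multiplicative correlations}\label{sec:corr}

Let $X\ge2$ be an integer. Let $\alpha:\ZZ\to\CC$ be supported on $[1,X]$, with $|\alpha|\le1$. Assume that
\begin{equation}\label{eq:hyp-alpha}
\Big|\sum_{k\le Y}\alpha(k)h(k)\Big|\le C_0QX^{1-\kappa}
\end{equation}
whenever $Y\le X$, $h$ has period $Q$, and $|h|\le1$. For $D\ge1$ and $\tau\in(\ZZ/D\ZZ)^\times$, put
\[
C_{D,\tau}(Y,Y')=\sum_{\substack{k\le Y,\ k'\le Y'\\k'\equiv\tau k\ (\mathrm{mod}\ D)}}\alpha(k)\overline{\alpha(k')}.
\]

\begin{proposition}\label{prop:corr}
For $B\ge1$ and $Y,Y'\le X$,
\[
\sum_{X/B<D\le X}\ \sum_{\tau\in(\ZZ/D\ZZ)^\times}|C_{D,\tau}(Y,Y')|\ll B^2X^{3-\kappa/12}.
\]
\end{proposition}

For the proof put $R=X^{\kappa/11}$ and
\[
\Sigma_s(\psi)=\sum_{j\le Y/s}\alpha(sj)\psi(j).
\]
We first bound these character sums on average over the modulus.

\begin{lemma}\label{lem:characters}
We have
\[
\sum_{d\le R}\ \sum_{n\le X}\ \max_{\psi\bmod n}|\Sigma_d(\psi)|\ll X^2R^{-1}\log X.
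\]
\end{lemma}

\begin{proof}
Let $M_s(r)$ be the maximum of $|\Sigma_s(\chi)|$ over the primitive characters $\chi$ modulo $r$, or zero if there are none. We claim that, for $s\le R^2$,
\begin{equation}\label{eq:Ms}
\sum_{r\le X}\frac{M_s(r)}r\ll XR^{-3}\log X.
\end{equation}
The function equal to $\chi(k/s)$ for $s\mid k$, and to zero otherwise, has period $sr$. So \eqref{eq:hyp-alpha} gives $M_s(r)\le C_0srX^{1-\kappa}$. Thus the terms with $r\le R^6$ contribute $O(R^8X^{1-\kappa})=O(XR^{-3})$.

Now consider a range $Z<r\le\min(2Z,X)$ with $Z\ge R^6$, and choose a maximising character $\chi_r$ for each $r$ that has one. If $r\ne r'$, then $\chi_r\overline{\chi_{r'}}$ is nonprincipal modulo $rr'\le X^2$. By Theorem \ref{th:Burgess}, its sum over $[1,X]$ is $O(X^{9/10})$. Hence \eqref{eq:Bombieri} gives
\[
\sum_rM_s(r)^2\ll X(X+ZX^{9/10}).
\]
By Cauchy--Schwarz, this range contributes $O\big(X(Z^{-1/2}+X^{-1/20})\big)$ to \eqref{eq:Ms}. Both $Z^{-1/2}$ and $X^{-1/20}$ are at most $R^{-3}$, and there are $O(\log X)$ ranges. This proves the claim.

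If $\psi$ modulo $n$ is induced by the primitive character $\chi$ of conductor $r\mid n$, then
\[
\Sigma_d(\psi)=\sum_{e\mid n}\mu(e)\chi(e)\Sigma_{de}(\chi).
\]
For $e>R$ we use $|\Sigma_{de}(\chi)|\le X/(de)$. These terms contribute at most
\[
\sum_{d\le R}\sum_{e>R}\frac Xe\cdot\frac X{de}\ll X^2R^{-1}\log X.
\]
The terms with $e\le R$ contribute at most
\[
\sum_{d,e\le R}\ \sum_{n\le X}\ \sum_{r\mid n}M_{de}(r)\le X\sum_{d,e\le R}\ \sum_{r\le X}\frac{M_{de}(r)}r,
\]
which is $O(X^2R^{-1}\log X)$ by \eqref{eq:Ms}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Fix $D$. For $y\in\ZZ/D\ZZ$, let $a(y)$ be the sum of $\alpha(k)$ over $k\le Y$ with $k\equiv y$. Define $a'(y)$ likewise with $Y'$. Both are bounded by $X/D+1\le2B$. Sorting $y$ by $d=\gcd(y,D)$, we get
\[
C_{D,\tau}(Y,Y')=\sum_{d\mid D}C^{(d)}(\tau),\qquad C^{(d)}(\tau)=\sum_{x\in(\ZZ/n\ZZ)^\times}a(dx)\overline{a'(d\tau x)},\quad n=D/d.
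\]
Trivially $|C^{(d)}(\tau)|\le4B^2D/d$. So the divisors $d>R$ contribute, in total, at most
\[
4B^2X^2\sum_{d>R}\frac1d\cdot\frac Xd\ll B^2X^3R^{-1}.
\]

Let $d\le R$. The function $C^{(d)}$ depends only on $\tau$ modulo $n$, and it is a convolution on $(\ZZ/n\ZZ)^\times$. Since $\sum_xa(dx)\psi(x)=\Sigma_d(\psi)$, Parseval's identity gives
\[
\frac1{\varphi(n)}\sum_{\tau\in(\ZZ/n\ZZ)^\times}|C^{(d)}(\tau)|^2\le4B^2\max_{\psi\bmod n}|\Sigma_d(\psi)|^2.
\]
The fibres of $(\ZZ/D\ZZ)^\times\to(\ZZ/n\ZZ)^\times$ have equal size. Therefore
\[
\sum_{\tau\in(\ZZ/D\ZZ)^\times}|C^{(d)}(\tau)|\le2BX\max_{\psi\bmod n}|\Sigma_d(\psi)|.
\]
By Lemma \ref{lem:characters}, these divisors contribute $O(BX^3R^{-1}\log X)$. Finally $R^{-1}\log X\ll X^{-\kappa/12}$.
\end{proof}

\section{The bilinear form}\label{sec:bilinear}

\begin{theorem}\label{th:meansquare}
Let $\pi$ be a unitary representation of $\Gamma$. Let $\zeta,\xi$ be $T$-fixed vectors of norm at most $1$, and define $S(k)$ by \eqref{eq:S}. Suppose that
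\[
\Big|\sum_{k\le Y}h(k)S(k)\Big|\le C_0QY^{2-\kappa}
\]
whenever $Y\ge1$, $h$ has period $Q$, and $|h|\le1$. Then for all $X\ge1$,
\[
\sum_{k\le X}|S(k)|^2\ll X^{3-\kappa/600}.
\]
\end{theorem}

We may assume that $X=U^2$ for a large integer $U$. Put
\[
L=X^{\kappa/600},\qquad V=LU,
\]
so that $L\ge2$ and $L^6\le X$. Let $\alpha(k)=\overline{S(k)}/X$ for $1\le k\le X$, and $\alpha(k)=0$ otherwise. Since $|S(k)|\le k$, we have $|\alpha|\le1$, and \eqref{eq:hyp-alpha} holds. We must show that
\[
\mathcal S:=\sum_k\alpha(k)S(k)\ll X^2/L.
\]

\subsection{Farey dissection}

The terms with $k\le U$ contribute at most $X$ to $\mathcal S$. A reduced fraction $b/k\in(0,1)$ with $k>U$ lies strictly between two consecutive Farey fractions $p/q<p'/q'$ of order $U$. The pair $u=(q',q)$ determines these two fractions, and hence the matrix $\gamma_u=\mat{p'}p{q'}q\in\Gamma$. The set $\mathcal U$ of such pairs consists of primitive vectors in $[1,U]^2$ with $u_1+u_2>U$.

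The reduced fractions between $p/q$ and $p'/q'$ are given, each once, by $(b,k)=\gamma_uv$, where $v$ is primitive with positive coordinates. Here $k=u\cdot v$. Putting $\xi_u=\pi(\gamma_u)^{-1}\xi$, we obtain
\[
\mathcal S=\sum_{u\in\mathcal U}\sum_v\alpha(u\cdot v)\langle\zeta_v,\xi_u\rangle+O(X).
\]

Given $u_1<U/L$, there are at most $u_1$ choices of $u_2$, and each exceeds $U/2$. For each choice, at most $2X^2/(u_1U)$ vectors $v$ satisfy $u\cdot v\le X$. So these $u$ contribute $O(X^2/L)$, and the same holds for those with $u_2<U/L$. Let $\mathcal U'$ be the set of the remaining $u$. For these, only $v\in[1,V]^2$ can contribute.

Let
\[
W(v)=4\prod_{i=1}^2\left(\frac{\sin(v_i/V)}{v_i/V}\right)^2.
\]
Then $W\ge0$, $W\ge1$ on $[1,V]^2$, and $\sum_{v\in\ZZ^2}W(v)\ll V^2$. Moreover $W(v)=\int e^{it\cdot v}\,d\nu(t)$ for a positive measure $\nu$ of mass $4$ supported on $[-2/V,2/V]^2$. By Cauchy--Schwarz in $v$,
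\[
\Big|\sum_{u\in\mathcal U'}\sum_v\alpha(u\cdot v)\langle\zeta_v,\xi_u\rangle\Big|^2\le V^2\sum_{v\in\ZZ^2}W(v)\Big\|\sum_{u\in\mathcal U'}\overline{\alpha(u\cdot v)}\,\xi_u\Big\|^2.
\]
Expand the square and use $|\langle\xi_u,\xi_{u'}\rangle|\le1$. This removes the representation from the problem:
\begin{equation}\label{eq:afterCS}
|\mathcal S|^2\ll\frac{X^4}{L^2}+L^2X\sum_{u,u'\in\mathcal U'}|C(u,u')|,\qquad C(u,u')=\sum_{v\in\ZZ^2}W(v)\,\alpha(u\cdot v)\overline{\alpha(u'\cdot v)}.
\end{equation}
We divide the pairs $(u,u')$ according to the size of $D=|\det(u,u')|$, which is at most $X$.

\subsection{$D\le X/L^6$}

Given $u$ and $\det(u,u')$, the vector $u'$ is determined up to adding integer multiples of $u$. One coordinate of $u$ exceeds $U/2$, so there are $O(1)$ possibilities for $u'$. Thus there are $O(X^2/L^6)$ pairs in this range. For each of them $C(u,u')\ll V^2=L^2X$. Their contribution to the right side of \eqref{eq:afterCS} is $O(X^4/L^2)$.

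\subsection{$D>X/L^6$}

Since $u$ and $u'$ are primitive, there is a unique $\tau\in(\ZZ/D\ZZ)^\times$ with $u'\equiv\tau u\pmod D$. The map $v\mapsto(u\cdot v,\,u'\cdot v)$ sends $\ZZ^2$ into
\[
\mathcal L_{D,\tau}=\{(k,k')\in\ZZ^2:k'\equiv\tau k\pmod D\}.
\]
Both the image and $\mathcal L_{D,\tau}$ have index $D$ in $\ZZ^2$, so the map is a bijection onto $\mathcal L_{D,\tau}$.

\begin{lemma}\label{lem:mult}
Each $(D,\tau)$ with $D>X/L^6$ arises from $O(L^{24})$ pairs $(u,u')$.
\end{lemma}

\begin{proof}
Suppose that it arises from some pair. If a nonzero $v\in\ZZ^2$ maps to $(k,k')$, Cramer's rule gives
\[
1\le\max(|v_1|,|v_2|)\le2U\max(|k|,|k'|)/D.
\]
So distinct points of $\mathcal L_{D,\tau}$ are at distance at least $D/(2U)$ in the sup norm. Hence at most $(2U^2/D+1)^2\ll L^{12}$ of them lie in $[1,U]^2$. Any pair giving $(D,\tau)$ is determined by two such points, namely $(u_1,u_1')$ and $(u_2,u_2')$.
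\end{proof}

\begin{lemma}\label{lem:separate}
Let $\nu_0$ be the sum of the unit mass at $X$ and the measure $4L^5X^{-1}\,dY$ on $[0,X]$. If $D>X/L^6$, then
\[
|C(u,u')|\le4\iint|C_{D,\tau}(Y,Y')|\,d\nu_0(Y)\,d\nu_0(Y').
\]
\end{lemma}

\begin{proof}
Write $t$ in the support of $\nu$ as $t=\beta u+\beta'u'$. By Cramer's rule, $|\beta|$ and $|\beta'|$ are at most $4U/(VD)\le4L^5/X$. Under the bijection above we have $t\cdot v=\beta k+\beta'k'$. Hence $C(u,u')$ is the integral against $\nu$ of the finite sum
\[
\sum_{(k,k')\in\mathcal L_{D,\tau}}\alpha(k)\overline{\alpha(k')}\,e^{i\beta k}e^{i\beta'k'}.
\]
For $1\le k\le X$,
\[
e^{i\beta k}=e^{i\beta X}-i\beta\int_0^X1_{k\le Y}\,e^{i\beta Y}\,dY.
\]
Substitute this and the same identity for $k'$, and take absolute values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:meansquare}]
The measure $\nu_0$ has mass $O(L^5)$. Apply Lemmas \ref{lem:mult} and \ref{lem:separate}, and then Proposition \ref{prop:corr} with $B=L^6$. We find that
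\[
\sum_{\substack{u,u'\in\mathcal U'\\D>X/L^6}}|C(u,u')|\ll L^{24}\cdot L^{10}\cdot L^{12}X^{3-\kappa/12}.
\]
Since $X^{\kappa/12}=L^{50}$, these pairs contribute $O(L^{48}X^4/L^{50})=O(X^4/L^2)$ to the right side of \eqref{eq:afterCS}. Hence $\mathcal S\ll X^2/L$, as required.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:general}]
Take $\zeta$ and $\xi$ as in Lemma \ref{lem:realise}, and divide them by $(c\,[\Gamma:\Delta])^{1/2}$ and $c^{1/2}$ respectively. They then have norm at most $1$, and
\[
S(k)=\frac{K_F(kc)}{c\,[\Gamma:\Delta]^{1/2}}.
\]
By Theorem \ref{th:progressions}, the hypothesis of Theorem \ref{th:meansquare} holds with $\kappa$ and $C_0$ depending only on $\Delta$. The result follows with $\delta_0=\kappa/600$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\theta(\gamma)=\Phi(\gamma\infty)$ for $\gamma\in\Gamma_0(N)$. Then $\Phi(\gamma x)=\Phi(x)+\theta(\gamma)$. Let $\Delta$ be the largest normal subgroup of $\Gamma$ contained in $\ker\theta$. It has finite index and contains $-1$.

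Let $\omega$ be a nontrivial character of $\Lambda/m\Lambda$, and put $F=\omega\circ\Phi$. This function is $\Delta$-invariant and has period $1$. If $N\mid M$, the mean of $F(\gamma x)=\omega(\theta(\gamma))F(x)$ over $\Gamma(M)$ is zero, because $\theta$ is surjective on $\Gamma(M)$ by Proposition \ref{prop:symbols}. The same then holds for every $M$, since $\Gamma(M)\supset\Gamma(MN)$. So $F$ is purely noncongruence. Theorem \ref{th:general} and Cauchy--Schwarz give
\[
\sum_{k\le Y}|K_{\omega\circ\Phi}(kc)|\ll cY^{2-\delta_0/2}.
\]

By Fourier inversion on $\Lambda/m\Lambda$,
\[
\disc(q)\le\frac1{\varphi(q)}\sum_{\omega\ne1}|K_{\omega\circ\Phi}(q)|.
\]
For $Y/2<k\le Y$ we have $\varphi(kc)\ge\varphi(k)\varphi(c)\gg\varphi(c)Y^{1-\delta_0/4}$. Therefore
\[
\sum_{Y/2<k\le Y}\disc(kc)\ll\frac c{\varphi(c)}\,Y^{1-\delta_0/4}.
\]
Summing over $Y=X,X/2,X/4,\dots$ proves the theorem with $\delta=\delta_0/4$.
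\end{proof}

\end{document}
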